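\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Dep}{\operatorname{Dep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\downarrow}

\begin{document}

\title[The main gap for $\aleph_\epsilon$-saturated models]{The main gap for
$\aleph_\epsilon$-saturated models of a finite diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Main Gap for the class of $\aleph_\epsilon$-saturated models of
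an arbitrary good diagram $D$, assuming neither total transcendence nor
simplicity. If $D$ is superstable with NDOP, every such model is prime and
minimal over an independent tree of small models. If $D$ is superstable and
has DOP or is deep, the number of models is maximal in every cardinal above
the first stability cardinal. For totally transcendental $D$ this is the
Main Gap theorem of Grossberg and Lessmann. The proof uses no isolated types.
They are replaced by a theorem on the regular types on which a set can have
infinite weight.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this paper is to prove the main gap conjecture for
$\aleph_\epsilon$-saturated models in homogeneous model theory.

The first Main Gap theorem was Shelah's, for the $\aleph_\epsilon$-saturated
models of a first order theory \cite[Chapter X]{Shc}. Either the number of
these models is maximal in all large cardinals, or each of them is determined
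by a well-founded tree of small models. Grossberg and Hart \cite{GH} obtained
the same dichotomy for excellent classes.

For a good finite diagram $D$, in the sense of \cite{Sh3,Sh54}, two
incomparable theorems are known. Hyttinen and Shelah \cite{HS2} treated
locally saturated models. For superstable $D$ these are the
$(D,\lambda(D))$-homogeneous models, where $\lambda(D)$ is the first
stability cardinal. Grossberg and Lessmann \cite{GL} treated all
$(D,\aleph_0)$-homogeneous models, provided $D$ is totally transcendental. In
\cite{GL} both theorems are presented as approximations to the conjecture
that the main gap holds for \emph{$\aleph_\epsilon$-saturated} models, those
which realize all Lascar strong types over their finite subsets. It is also
recorded there that Hyttinen and Lessmann proved the conjecture for simple
diagrams (see \cite{HL,BL} for that setting). We prove it in general.

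\begin{maintheorem}
Let $D$ be a superstable good diagram in a theory $T$. Let $\theta$ be the
first cardinal $\geq|T|+|D|$ in which $D$ is stable, and let $\K$ be the class
of $\aleph_\epsilon$-saturated models of $D$. Then either
$I(\lambda,\K)=2^\lambda$ for every $\lambda>\theta$, or there is
$\delta<(|T|+|D|)^+$ such that
$I(\aleph_\alpha,\K)\leq\beth_{\delta+1}(|\alpha|+\theta)$ for every $\alpha$.
\end{maintheorem}

Diagrams which are not superstable have many models by \cite{HS2}, so a main
gap follows for every good diagram (Corollary~\ref{all}). If $D$ is totally
transcendental, then $\theta=|T|+|D|$ and $\K$ is the class of
$(D,\aleph_0)$-homogeneous models, and we recover the theorem of \cite{GL} with
the same range and bound. For general $D$ there are also
$(D,\aleph_0)$-homogeneous models which are not $\aleph_\epsilon$-saturated.
We do not classify those.

The difficulty is in the structure part. The proofs in \cite{GL} and
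\cite{HS2} rest on primary models, and for a general superstable diagram the
usual construction of isolated types over finite sets is not available. We use
instead \emph{hulls}, which have the dominance property of primary models but
come with no uniqueness. A hull of an independent tree turns out to be prime
if every regular type at every node is realized infinitely often among the
successors of that node. So we must choose the nodes without using up any
regular type, although there may be uncountably many regular types, each of
countable dimension. This is possible by Theorem~\ref{thin}, which is the main
new ingredient: if a set has infinite weight on a regular type, then the class
of that type has countably many conjugates over a finite part of the set, and
it belongs to every elementary submodel of the universe which includes the
set.

The paper is arranged as follows. In Section 1, we fix the framework and
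construct hulls. The calculus of dividing used there is the usual one; compare
\cite{BL,BY}. In Section 2, we redo the necessary orthogonality calculus with
hulls, following \cite[Chapter V]{Shc} and \cite{HS2}. In Section 3, we prove
Theorem~\ref{thin} and use it to construct the nodes. In Section 4, we prove
the decomposition theorem under NDOP (Theorem~\ref{dec}). In Section 5, we show
that DOP gives many models. In Section 6, we introduce depth and derive the
main gap (Theorem~\ref{maingap}). The two codings in the last sections, by
stationary sets and by sets of ranks, are Shelah's, adapted to hulls.

\section{The framework}

We work inside a large homogeneous model $\Mon$ with diagram $D$. Sets are
small subsets of $\Mon$, types over sets are realized in $\Mon$, and
$a,b,c,d,e$ are finite tuples. Finite sets are identified with tuples
enumerating them. We often use that the union of an increasing chain of
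complete types is realized. We also use that, by the Erd\H os--Rado theorem, any
long enough sequence yields indiscernible sequences of all lengths whose finite
types occur in the given one. We call this \emph{extraction}.

Write $a\equiv^L_Ab$ if $a$ and $b$ have the same \emph{Lascar type} over $A$,
i.e.\ are equivalent under every $A$-invariant equivalence relation with
boundedly many classes. Members of an infinite $A$-indiscernible sequence have
the same Lascar type. If $a\equiv^L_Ab$, then for every $c$ there is $c'$ with
$ac\equiv_A^Lbc'$. From now on, a \emph{model} is a set which realizes every
Lascar type over each of its finite subsets. Such a set is an elementary
submodel of $\Mon$. The class $\K$ of models is closed under unions of chains.

A \emph{global type} is a complete type $p$ over $\Mon$, in finitely many
variables, whose restrictions $p|B$ to sets are all realized, and which is
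invariant under $\Aut(\Mon/A)$ for some finite $A$. We then say that $p$ is
\emph{based on} any set containing $A$.

Until Corollary~\ref{all} we assume that $D$ is superstable, so it is stable
in all $\lambda\geq\theta$.

\begin{fact}[\cite{Sh3,Sh54,HS1}]\label{fact}\hfill
\begin{enumerate}
\item An infinite indiscernible sequence is an indiscernible set. For each
$c$, all but finitely many of its members have the same type over $c$.
\item There are at most $\theta$ Lascar types over a finite set.
\item Every type over a model $N$ extends to a global type based on $N$.
\end{enumerate}
\end{fact}

In \cite{HS1}, (3) takes the following form. For some finite $B\subseteq N$,
the type $\tp(a/N)$ has extensions to all sets which do not split strongly
over $B$, and such extensions are determined by the Lascar type over $B$. One
gets a base by adding to $B$ a realization in $N$ of that Lascar type.

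The extension in (3) is clearly unique, and we denote it also by $\tp(a/N)$.
Let $S(N)$ be the set of global types based on $N$. Any global type is
conjugate, over any given finite subset of $N$, to a member of $S(N)$.

If $p,q$ are based on $B$, then $ab\models(p\otimes q)|B$ means that
$b\models q|B$ and $a\models p|Bb$. This product is associative. It is
commutative by Fact~\ref{fact}(1), applied to a Morley sequence in
$p\otimes q$. When a global type $p$ is understood, we say that $a$ is
\emph{free} over $B$ if $a\models p|B$. A family of tuples is free if it
realizes the product of the corresponding types. Thus a Morley sequence over
$B$ is a free family in a single type. We write $A\ind_NB$ if every
$a\subseteq A$ realizes $\tp(a/N)|NB$. Symmetry, transitivity, extension and
uniqueness over models follow from the properties of $\otimes$.

Over arbitrary sets we use dividing, which need not be symmetric.

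\begin{definition}
We write $a\mid_Cb$ if for every infinite $C$-indiscernible sequence $I$
starting with $b$ there is $a'\equiv_{Cb}a$ such that $I$ is indiscernible
over $Ca'$.
\end{definition}

\begin{lemma}\label{div}\hfill
\begin{enumerate}
\item If $a\mid_Cbb'$, then $a\mid_Cb$ and $a\mid_{Cb'}b$.
\item If $a\mid_Cb$ and $a'\mid_{Ca}b$, then $aa'\mid_Cb$.
\item \textup{(Local Character)} There are no $a$, increasing sets $B_n$ and
$e_n\subseteq B_{n+1}$ with $a\nmid_{B_n}e_n$ for all $n<\omega$.
\item If $p$ is based on $C$, $d\models p|C$ and $a\mid_Cd$, then
$d\models p|Ca$.
\item \textup{(Finite Weight)} Let $I$ be a family free over $C$, in types based
on $C$. For every $c$ there is a finite $I_0\subseteq I$ such that
$I\setminus I_0$ is free over $CI_0c$.
\item Let $A$ be finite, $p$ be based on $CA$, $d\models p|CA$, and
$a\mid_Cb$. Then there is $f\in\Aut(\Mon/Cb)$ with $f(d)\models f(p)|Cf(A)a$.
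\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) follow from the definition and extraction.

(3) Otherwise, fix a large $\chi$, and $\lambda>\chi^{\aleph_0}$ of cofinality
$\omega$. Stretch a witness for $a\nmid_{B_n}e_n$ to $(e_n^i)_{i<\lambda}$. By
extraction, no $a'$ satisfies $a'e_n^i\equiv_{B_n}ae_n$ for $\chi$ values of
$i$. Let $h_{n,i}\in\Aut(\Mon/B_n)$ send $e_n$ to $e_n^i$. For
$\eta\in{}^n\lambda$, put $f_\eta=h_{0,\eta(0)}\cdots h_{n-1,\eta(n-1)}$. Each
$\eta\in{}^\omega\lambda$ gives a type
$\bigcup_nf_{\eta\restriction n}(\tp(a/B_n))$, and a tuple realizes at most
$\chi^{\aleph_0}$ of these. This contradicts stability in $\lambda$.

(4) There is an infinite Morley sequence $I$ in $p$ over $C$ which starts with
$d$ and is indiscernible over $Ca$. Continue it by an infinite Morley sequence
over $CIa$, and apply Fact~\ref{fact}(1).

(5) Otherwise there are disjoint finite $I_n\subseteq I$ such that $I_n$ is
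not free over $CI_{<n}c$. This contradicts (3) and (4).

(6) By extraction there is a $CA$-indiscernible sequence
$(d_ib_i)_{i<\omega}$ starting with $db$ such that $(d_i)$ is Morley over $CA$.
Choose $a'$ with $a'b_i\equiv_Cab$ for all $i$. By (5), some $d_i$ is free over
$CAa'$. Now move $db$ to $d_ib_i$ over $CA$, and then $a'b_i$ to $ab$ over $C$.
\end{proof}

Since chains of types are realized, Local Character also says that any process
of passing to dividing extensions of a type must stop.

\begin{definition}
A set $B$ \emph{captures} $p$ if $p$ is based on $B$ and $p|F$ is realized in
$B$ for every finite $F\subseteq\Mon$. A \emph{hull} of $B$ is a model
$N\supseteq B$ such that $p|B\vdash p|N$ for every $p$ captured by $B$.
\end{definition}

By Finite Weight, $B$ captures $p$ as soon as it contains a base of $p$ and an
infinite Morley sequence over that base. So a model $N$ captures all of $S(N)$.
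Hence $C\ind_NB$ implies $C\ind_NN'$ for every hull $N'$ of $NB$. Products of
captured types are captured.

\begin{lemma}\label{hull}
Let $B\subseteq M\in\K$ and let $A\subseteq B$ be finite. Every Lascar type
over $A$ has a realization $b\in M$ such that $p|B\vdash p|Bb$ for all $p$
captured by $B$. Consequently, $M$ contains a hull of $B$ of size at most
$|B|+\theta$.
\end{lemma}

\begin{proof}
By Local Character, there are a realization $b$ and a finite $A'$ with
$A\subseteq A'\subseteq B$ such that $b'\mid_{A'}e$ whenever $b'\equiv^L_{A'}b$
and $e\subseteq B$. We may take $b\in M$. Let $d\models p|B$, and let
$F\subseteq B$ be finite and contain $A'$ and a base of $p$. Choose $d'\in B$
realizing $p|F$. A Morley sequence over $Fdd'$ shows that $d\equiv_F^Ld'$.
Choose $b'$ with $b'd'\equiv^L_Fbd$. Then $b'\mid_Fd'$, so $d'\models p|Fb'$, and
hence $d\models p|Fb$. The last assertion follows by iteration.
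\end{proof}

\section{Orthogonality calculus with hulls}

Global types $p,q$ are \emph{orthogonal}, written $p\perp q$, if $p\otimes q$ is
the only global type containing $p(x)\cup q(y)$. By conjugation, it is
equivalent to ask that any realizations of $p|N$ and $q|N$ be independent over
$N$, for some (or every) model $N$ with $p,q\in S(N)$. We write $p\perp N$ if
$p$ is orthogonal to all of $S(N)$.

\begin{lemma}\label{orth}\hfill
\begin{enumerate}
\item If $p\perp q$ are based on a set $B$, $a\models p|B$ and $b\models q|B$,
then $a\models p|Bb$. In particular, orthogonality is preserved by products.
\item A type is nonorthogonal to only finitely many members of a pairwise
orthogonal family.
\item If $p\perp N$ is based on $NG$ and $G\ind_NC$, then $p$ is orthogonal to
every type based on $NC$.
\item If $p\not\perp N$, then $p$ is nonorthogonal to one of its conjugates in
$S(N)$.
\item If $p$ is based on $C$ and is orthogonal to every global extension of
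$\tp(e/C)$, then $p|C\vdash p|Ce$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I$ be an infinite Morley sequence in $p\otimes q$ over $Bab$. Each of
$a$ and $b$ is free over $BI$, hence over a hull $N$ of $BI$. So $a\ind_Nb$.

(2) follows from (1) and Finite Weight.

(3) Enlarging $G$ and $C$ by elements of $N$ and shrinking them, we may assume
that they are finite bases of the two types. Then $\tp(C/G)$ is realized in $N$.

(4) Let $p$ be based on the finite set $G$, and let $p\not\perp q\in S(N)$.
Choose in $N$ a Morley sequence $(G_i)_{i<\omega}$ in $\tp(G/N)$, over a finite
base of this type and of $q$. The corresponding conjugates $p_i$ are
nonorthogonal to $q$. If $p\perp p_0$, they are pairwise orthogonal, contrary
to (2).

(5) A realization of $p|C$ realizes $p|N$ for some model $N\supseteq C$, and
$p\perp\tp(e/N)$.
\end{proof}

\begin{lemma}\label{stat}
Let $q$ be based on $A$, and let $q'\neq q$ be a global type with $q'|A=q|A$.
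Then $q'$ is not based on $A$, and there are $e$ and $a\models q'|Ae$ with
$a\nmid_Ae$.
\end{lemma}

\begin{proof}
Let $(a_k)_{k<\omega}$ be Morley in $q'$ over a base $A'\supseteq A$ with
$q|A'\neq q'|A'$. It is not Morley in $q$ over $A$, since otherwise continuing
it in $q$ over $A'$ contradicts Fact~\ref{fact}(1). Take the first $k$ with
$a_k\not\models q|Aa_{<k}$, and put $a=a_k$, $e=a_{<k}$. Then $e$ is Morley in
$q$ over $A$, but by commutativity not over $Aa$. Thus $a\nmid_Ae$, and by
commutativity again $q'$ is not based on $A$.
\end{proof}

We need a slightly strengthened notion of regularity. It corresponds to
choosing a type of least rank in a nonorthogonality class.

\begin{definition}
A nonalgebraic global type $r$ is \emph{regular over} a finite set $A$ if it
is based on $A$, and every global type other than $r$ which extends $r|A$ is
orthogonal to all conjugates of $r$.
\end{definition}

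This persists when $A$ is enlarged. If $r\in S(N)$ is regular, we may take
$A\subseteq N$ by conjugation.

\begin{lemma}\label{reg}\hfill
\begin{enumerate}
\item Every nonalgebraic $p\in S(N)$ is nonorthogonal to a regular $r\in S(N)$.
\item Let $N\subseteq M$, $c\in M$, and let $r\in S(N)$ be regular with
$r\not\perp\tp(c/N)$. Then $r|N$ is realized in $M$.
\item If $r$ is regular, $r\not\perp p$ and $s\perp p$, then $s\perp r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{stat} and Local Character, there is $r$, based on a finite
$A$, which is nonorthogonal to a conjugate of $p$, while no other global
extension of $r|A$ is. We may assume $r\not\perp p$, and then
$A\subseteq N$. It suffices to show that $s\perp p$ implies $s\perp r$. Suppose
not. Over a model $M\supseteq N$ on which $s$ is based, choose realizations
$a,b,e$ of $p,r,s$ such that $a$ and $e$ both depend on $b$. Let $M'$ be a hull
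of $Me$. Then $a\models p|M'$. So $\tp(b/M')$ is nonorthogonal to $p$, extends
$r|A$ and differs from $r$, a contradiction.

(2) Let $r$ be regular over $A\subseteq N$. Choose $d\models r|N$ and a finite
$F$ with $A\subseteq F\subseteq N$ such that $d$ is not free over $Fc$. Choose
$d_n\in M$ realizing $\tp(d/Fcd_{<n})$. If no $d_n$ realizes $r|N$, then
$d\models r|Nd_{<n}$ for all $n$, by Lemma~\ref{orth}(5). Then $(d_n)$ is Morley
over $F$ and no $d_n$ is free over $Fc$, contrary to Finite Weight.

(3) Let all three types be based on $N$, let $a\models p|N$, and let $M$ be a
hull of $Na$. Then $s|N\vdash s|M$, and $M$ realizes $r|N$ by (2).
\end{proof}

Thus nonorthogonality is an equivalence relation on regular types. Its
equivalence classes are called \emph{classes}. A \emph{class of $N$} is one
which is nonorthogonal to $N$; by Lemma~\ref{orth}(4) it meets $S(N)$.

Let $r,r'$ be in the same class and regular over $A\subseteq C$. On the disjoint
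union of the sets of realizations of $r|A$ and $r'|A$, say that $e$ is in the
closure of $E$ if $e$ is not free over $CE$. This is a pregeometry, which we
call the \emph{pregeometry over $C$}. Transitivity is Lemma~\ref{orth}(5), and
exchange is commutativity. With Finite Weight, it shows that for a class $z$ of
$M$, all maximal Morley sequences in $M$, in any $r\in z\cap S(M)$ and over any
finite base in $M$, have the same infinite cardinality $\dim(z,M)$.

We say that $a$ \emph{dominates} $G$ over $N$ if $C\ind_Na$ implies
$C\ind_NaG$ for all $C$.

\begin{lemma}\label{transfer}
Suppose that $a$ dominates the finite set $G$ over $N$, and that $u=\tp(aG/N)$
is based on the finite set $A\subseteq N$. Let $N'\supseteq A$ be a model with
$a\models\tp(a/N)|N'$. Then $aG\models u|N'$, and $a$ dominates $G$ over $N'$.
If $p\perp N$ is based on $G$, then $p\perp N'$.
\end{lemma}

\begin{proof}
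Domination holds for realizations of $u$ over any model containing $A$, since
a failure is witnessed by a global type, which can be conjugated over $A$ into
$S(N)$.

Let $u'=\tp(aG/N')$, and let $I$ be an infinite Morley sequence in $u$ over
$N'aG$. By commutativity, $aG$ realizes both $u'|AI$ and $u|AI$. Hence
$u'|N_1=u|N_1$ for a hull $N_1$ of $AI$. If $a'G'\models u'|N_1N'$, then
$a'\ind_{N_1}N'$, so $a'G'\models u|N_1N'$ by domination. Thus $u'|N'=u|N'$.

Finally, a finite subset of $N'$ has a conjugate over $A$ in $N$. By what we
have proved, this is also a conjugate over $AaG$.
\end{proof}

\section{Thin sets}

\begin{definition}
Let $r$ be regular over $A\subseteq C$. A set $B$ \emph{touches} $r$ over $C$
if some finite Morley sequence in $r$ over $C$ is not Morley over $CB$. A set
$X$ is \emph{thin} for $r$ if there is a finite $F\subseteq X$ such that $X$
does not touch $r$ over $FA$.
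\end{definition}

The next lemma shows that the choices of $A$, and of $r$ in its class, do not
matter.

\begin{lemma}\label{inv}
Let $r,r'$ be in the same class and regular over $A,A'$ respectively. Let
$(F_n)_{n<\omega}$ be an increasing sequence of finite sets. For all large $n$,
the set $F_{n+1}$ touches $r$ over $F_nA$ if and only if it touches $r'$ over
$F_nA'$.
\end{lemma}

\begin{proof}
Suppose first that $r=r'$ and $A\subseteq A'$. For large $n$ we have
$A'\mid_{F_nA}F_{n+1}$, by Local Character. So the forward implication follows
from Lemma~\ref{div}(6).

Suppose the converse fails for infinitely many $n$. Let $E$ be a finite set of
realizations of $r|A$. Applying the forward implication to $A'\subseteq A'E$, we
find arbitrarily large such $n$, and a finite $d$ which is Morley over $F_nA'E$
but not over $F_{n+1}A'E$. Let $E_0\subseteq E$ be a maximal Morley sequence
over $F_nA$. Then $E_0d$ is Morley over $F_nA$, hence over $F_{n+1}A$. By
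Lemma~\ref{orth}(5), $d$ is Morley over $F_{n+1}AE$. Therefore
$A'\nmid_{F_{n+1}AE}d$. Adding $d$ to $E$ and repeating contradicts Local
Character.

In general, we may now assume that $A=A'$ is a base of a global type
$u\supseteq r(x)\cup r'(y)$ with $u|A\neq(r\otimes r')|A$. A Morley sequence $d$
in $r$ over $F_nA$ extends to a Morley sequence $dd'$ in $u$ over $F_nA$. The
sequences $d$ and $d'$ have the same closure in the pregeometry over
$F_{n+1}A$. So one is Morley over $F_{n+1}A$ if and only if the other is.
\end{proof}

It follows that $X$ is not thin for a class $z$ exactly when there is an
increasing sequence of finite $F_n\subseteq X$ such that each $F_{n+1}$ touches
$r$ over $F_nA$, for any chosen $r\in z$ and $A$. Subsets of thin sets are thin,
and so are their extensions by finitely many elements. If $X$ captures a type
$p\not\perp z$, then $X$ is not thin for $z$: enlarge $A$ so that a global type
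witnessing $p\not\perp r$ is based on it, and note that any realization of
$p|FA$ touches $r$ over $FA$.

In the rest of the paper, $H$ and $W$ denote small elementary submodels of a
large $(V_\chi,\in)$ having $\Mon$ as an element. By Lemma~\ref{orth}(2), a class
belongs to $H$ as soon as it is nonorthogonal to a global type in $H$. The
\emph{orbit} of a class over $F$ is its orbit under $\Aut(\Mon/F)$. Finite sets
count as countable.

\begin{lemma}\label{tame}
Let $Y=H\cap\Mon$. Suppose that $Y$ is not thin for $z$, and that $z$ has a
countable orbit over some finite subset of $Y$. Then $z\in H$.
\end{lemma}

\begin{proof}
We first find a finite $F_0\subseteq Y$ such that $z$ has the same countable
orbit $O$ over all finite sets between $F_0$ and $Y$. If there is none, there
are increasing finite $P_n$ over which $z$ has strictly decreasing orbits
$O_n$, with $O_0=\{z_n:n<\omega\}$. Let $g_0$ be the identity. Since
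$\Aut(\Mon/P_n)$ is transitive on $O_n$, we can choose an automorphism
$g_{n+1}$, agreeing with $g_n$ on $P_n$, with $z_n\notin g_{n+1}(O_{n+1})$. An
automorphism $g$ extending every $g_n\restriction P_n$ then has $g(z)\in O_0$ and
$g(z)\neq z_n$ for all $n$, which is absurd.

Suppose $z\notin H$. As $O$ is countable, $O\cap H=\emptyset$. Start with a
member of $z$ and a set over which it is regular. By Local Character, we find a
conjugate $(r,A)$ of this pair over $F_0$, and a finite $F$ with
$F_0\subseteq F\subseteq Y$, such that
\begin{equation}\tag{$*$}
A'\mid_FP\quad\text{for all $A'\equiv_FA$ and all finite $P\subseteq Y$.}
\end{equation}
The class of $r$ lies in $O$, which is the orbit of $z$ over $F$. So we may
assume $r\in z$. Choose $b\subseteq Y$, and a finite $d$ which is Morley in $r$
over $FA$ but not over $FAb$.

We construct $r_n,A_n,d_n\in H$, with $r_n$ regular over $A_n$, such that:
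\begin{enumerate}
\item the $r_n$ are pairwise orthogonal;
\item $A_{\leq n}\mid_Fb$;
\item $d_m$ is a finite Morley sequence in $r_m$ over $FA_{\leq n}$, for
$m\leq n$;
\item $d_n$ is not Morley over $FA_nb$.
\end{enumerate}
At stage $n$, Lemma~\ref{div}(6) gives a conjugate $(r',A',d')$ of $(r,A,d)$ over
$Fb$ such that $d'$ is Morley over $FA_{<n}A'$. The class of $r'$ is in $O$, so
$r'\perp r_m$ for $m<n$. By $(*)$ we have $A'\mid_FbA_{<n}d_{<n}$. By
Lemma~\ref{div}(1), (2) and (4), the triple $(r',A',d')$ satisfies (1)--(4). All
parameters of these conditions lie in $H$, so some triple in $H$ satisfies
them.

By Lemma~\ref{orth}(1), $d_n$ is Morley over $FA_{\leq n}d_{<n}$. So
$b\nmid_{FA_{\leq n}d_{<n}}d_n$ for all $n$, contrary to Local Character.
\end{proof}

We now show that the assumption on the orbit always holds. Fix $r$, regular over
$A$. For a conjugate $A'$ of $A$, let $r_{A'}$ be the corresponding conjugate of
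$r$, and let $z_{A'}$ be its class. Say that $A'$ is \emph{wild} over a finite
set $P$ if some $X\supseteq P$ is not thin for $z_{A'}$, while $z_{A'}$ has an
uncountable orbit over every finite subset of $X$. This depends only on
$\tp(A'P)$.

\begin{lemma}\label{wild}
If $A$ is wild over $P$ and $P'\supseteq P$ is finite, then some $A'\equiv_PA$
is wild over $P'$.
\end{lemma}

\begin{proof}
We may assume that the witness is $X=\bigcup_nF_n$, where $F_0=P$ and each
$F_{n+1}\supseteq F_n$ is finite and touches $r$ over $F_nA$. Let $H$ be
countable with $P',A,r,(F_n)\in H$, and put $Y=H\cap\Mon$. Let $O$ be the orbit
of $z_A$ over $P$. Suppose the lemma fails. Then a class in $O$ for which $Y$ is
not thin has a countable orbit over a finite subset of $Y$. By
Lemma~\ref{tame},
\begin{equation}\tag{$*$}
\text{$Y$ is thin for every class in $O\setminus H$.}
\end{equation}

For each $z\in O\cap H$ fix $A_z\equiv_PA$ in $H$ with class $z$. List
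$O\cap H$ as $(z_k)_{k<\omega}$, with each class occurring infinitely often. We
choose $g_k\in H\cap\Aut(\Mon/P)$ and increasing integers $n_k$ such that
$g_{k+1}$ agrees with $g_k$ on $F_{n_k}$. Begin with the identity and $n_0=0$.

If $z_k$ has a countable orbit over $g_k(F_{n_k})$, let $g_{k+1}=g_k$ and
$n_{k+1}=n_k+1$. Otherwise this orbit is not included in $H$. As
$g_k(X)\subseteq Y$, by $(*)$ there is $h\in\Aut(\Mon/g_k(F_{n_k}))$ such that
$hg_k(X)$ is thin for $z_k$. Choose such an $h$ in $H$, and put $g_{k+1}=hg_k$.
By Lemma~\ref{inv}, there is $n\geq n_k$ such that $g_{k+1}(F_{n+1})$ does not
touch $r_{A_{z_k}}$ over $g_{k+1}(F_n)A_{z_k}$. Put $n_{k+1}=n+1$.

Let $g$ be an automorphism extending every $g_k\restriction F_{n_k}$, and let
$z=g(z_A)$. The set $g(X)\subseteq Y$ is not thin for $z$, so $z\in O\cap H$ by
$(*)$. Also $z$ has an uncountable orbit over each $g(F_n)$. Hence the second
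case occurred whenever $z_k=z$. So for infinitely many $n$, the set $g(F_{n+1})$
does not touch $r_{A_z}$ over $g(F_n)A_z$. But it always touches $g(r)$ over
$g(F_n)g(A)$. This contradicts Lemma~\ref{inv}.
\end{proof}

\begin{theorem}\label{thin}
Let $z$ be a class.
\begin{enumerate}
\item If $X$ is not thin for $z$, then $z$ has a countable orbit over some
finite subset of $X$.
\item If $z\notin H$, then $H\cap\Mon$ is thin for $z$. More generally,
$Z\cup(H\cap\Mon)$ is then thin for $z$ whenever $Z\in H$ is thin for $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Otherwise some $A$ as above is wild over $\emptyset$. By Local Character,
after replacing $A$ by a conjugate, there is a finite $F$ over which $A$ is wild
and such that
\begin{equation}\tag{$*$}
A'\mid_FP\quad\text{whenever $A'\equiv_FA$ is wild over $P\supseteq F$.}
\end{equation}
In a witness to the wildness of $A$ over $F$, choose $b$ which touches $r$ over
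$FA$. Let $d$ be finite, and Morley over $FA$ but not over $FAb$. Note that $A$
is wild over $Fb$.

We claim that there are $A_nd_n\equiv_{Fb}Ad$, for $n<\omega$, such that $A_n$
is wild over $Fb\,(A_jd_j)_{n<j<m}$ whenever $n<m$. It is enough to show that
the type over $Fb$ of such a sequence of length $m$ extends to the type of one
of length $m+1$. Put $A'_md'_m=Ad$, and copy the given sequence downwards from
$n=m-1$ to $n=0$. At step $n$, Lemma~\ref{wild} lets us choose the copy $A'_n$ to
be wild over $Fb\,(A'_jd'_j)_{n<j\leq m}$, and then we copy $d_n$. This proves the
claim.

By $(*)$ and Lemma~\ref{div}(1),(2), we have $A_{<n}\mid_FA_nd_n$. So $d_n$ is
Morley over $FA_{\leq n}$. For $i<n$, the class $z_{A_i}$ has an uncountable
orbit over $A_n$, so $r_{A_i}\perp r_{A_n}$. These two types are conjugate. By
our definition of regularity, every global extension of $r_{A_i}|A_i$ is
therefore orthogonal to $r_{A_n}$. By Lemma~\ref{orth}(5), $d_n$ is Morley over
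$FA_{\leq n}d_{<n}$. Thus $b\nmid_{FA_{\leq n}d_{<n}}d_n$ for all $n$, contrary to
Local Character.

(2) The first assertion follows from (1) and Lemma~\ref{tame}. For the second,
name the elements of $Z$ by constants. The expansion belongs to $H$, and it is
homogeneous and superstable. It has the same global types, and a type $r\in z$
which is regular over $A$ remains so. The first assertion, applied to the
expansion, gives a finite $F\subseteq H\cap\Mon$ such that $H\cap\Mon$ does not
touch $r$ over $ZFA$. Since $ZF$ is thin, we are done.
\end{proof}

\begin{remark}\label{bounded}
Suppose that $z_A$ has a countable orbit over $F$. Then $A'\equiv^L_FA$ implies
$z_{A'}=z_A$, so $z_A$ is a class of every model containing $F$. By
Theorem~\ref{thin}(1), for a model $N$ and a finite $c$, the set $Nc$ is
therefore thin for $z$ if and only if $z\perp N$.
\end{remark}

We can now construct the nodes of our trees. The induction through elementary
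submodels in the next proof is a device going back to Davies \cite{Da}.

\begin{theorem}\label{lean}
Let $Z_0\subseteq M\in\K$. There are a hull $N\subseteq M$ of $Z_0$, of size at
most $|Z_0|+\theta$, and a set $Q\subseteq S(N)$ consisting of one member of
each class of $N$ for which $Z_0$ is thin, such that for every $r\in Q$:
\begin{enumerate}
\item $M$ contains an infinite Morley sequence in $r$ over $N$;
\item $N$ does not touch $r$ over some countable subset of $N$.
\end{enumerate}
\end{theorem}

We call such an $N$ a \emph{lean hull} of $Z_0$ in $M$.

\begin{proof}
A \emph{state} consists of a set $Z$ with $Z_0\subseteq Z\subseteq M$, a set $Q$
of pairwise orthogonal regular types captured by $Z$, and the following for
each $r\in Q$: an infinite Morley sequence $I_r\subseteq M$ over $Z$, and a
countable $X_r\subseteq Z$ over which $Z$ does not touch $r$. A state $s'$
\emph{extends} $s$ if $Z\subseteq Z'$ and $Q\subseteq Q'$, the old $I_r$ and $X_r$
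are kept, and $p|Z\vdash p|Z'$ for every $p$ captured by $Z$. The union of a
chain of states is a state extending them all.

Call a class \emph{relevant} if $Z_0$ is thin for it. Call a state \emph{sound}
if $Z$ is thin for every relevant class not meeting $Q$. The state with $Z=Z_0$
and $Q=\emptyset$ is sound. We extend states by two kinds of moves.

(a) Realize a Lascar type over a finite subset of $Z$, using Lemma~\ref{hull}.

(b) Let $r$ be regular over a subset of $Z$, with $Z$ thin for $r$. Then $r$ is
orthogonal to every type captured by $Z$. Choose a finite $F\subseteq Z$ over
which $r$ is regular and is not touched by $Z$. Choose a Morley sequence
$I\cup J\subseteq M$ in $r$ over $F$, with $I$ and $J$ disjoint and countably
infinite. It is Morley over $Z$. Add $J$ to $Z$ and $r$ to $Q$, and put $I_r=I$,
$X_r=FJ$. By Lemma~\ref{orth}(1), this extends the state.

Both moves preserve soundness. This is clear for (a). For (b), let $r'\perp r$
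be regular over $A'$, with $Z$ thin for $r'$. For some finite $J_0$, the rest of
$J$ is Morley over $ZA'J_0$, and so does not touch $r'$ over this set. Since
$ZJ_0$ is thin for $r'$, so is $ZJ$.

The problem is to preserve soundness at limits. All submodels $W$ below have $M$
and $Z_0$ as elements. Call a state \emph{$W$-complete} if for every finite
$F\subseteq Z\cap W$:
\begin{itemize}
\item every Lascar type over $F$ which is realized in $W$ is realized in $Z$;
\item every relevant class in $W$ with a countable orbit over $F$ meets $Q$.
\end{itemize}

\begin{claim}
Let $s\in W$ be sound. If $s'$ is a $W$-complete extension of $s$ with
$Z'\subseteq Z\cup W$, then $s'$ is sound.
\end{claim}

Indeed, let $z$ be a relevant class not meeting $Q'$. Then $Z$ is thin for $z$.
If $z\notin W$, then $Z'$ is thin for $z$ by Theorem~\ref{thin}(2). Suppose that
$z\in W$ and $Z'$ is not thin for $z$. By Theorem~\ref{thin}(1), $z$ has a
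countable orbit over $F_1F_2$ for some finite $F_1\subseteq Z$ and
$F_2\subseteq Z'\cap W$. By elementarity we may take $F_1\subseteq Z\cap W$. This
contradicts completeness, and proves the claim.

We now show by induction on the infinite cardinal $\nu$ that for every sound $s$
and every set $E$ of size at most $\nu$, there are $W\supseteq E\cup\{s\}$ of
size at most $\nu$ and an extension $s'$ as in the claim.

For $\nu=\aleph_0$, take any countable such $W$. Make $\omega$ moves, each chosen
in $W$, which meet the countably many requirements. To treat a relevant class
with a countable orbit over $F$ which does not yet meet $Q$, first use (a) and
Remark~\ref{bounded} to add a set over which a member of the class is regular.
The current state is sound, so (b) then applies.

For uncountable $\nu$, let $E=\{x_\beta:\beta<\nu\}$. Build continuous increasing
chains $(s_\beta)$ and $(W_\beta)$, for $\beta\leq\nu$, with $s\in W_0$ and
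$|W_\beta|\leq|\beta|+\aleph_0$, such that each $s_\beta$ is related to $s$ and
$W_\beta$ as in the claim. At a successor step, $s_\beta$ is sound by the claim,
and we apply the induction hypothesis to $s_\beta$ and $W_\beta\cup\{x_\beta\}$.
The hypotheses of the claim pass to unions. This completes the induction.

Apply this to the initial state and $E=Z_0\cup(\theta+1)$. By
Fact~\ref{fact}(2), the resulting set $N$ is a model, hence a hull of $Z_0$. It
is not thin for any of its own classes. So by soundness, all relevant classes
of $N$ meet $Q$.
\end{proof}

\section{The decomposition theorem}

\begin{definition}
$\K$ has \emph{NDOP} if whenever $N_0\subseteq N_1,N_2$ are models with
$N_1\ind_{N_0}N_2$, every class of a hull of $N_1N_2$ is a class of $N_1$ or of
$N_2$. Otherwise $\K$ has \emph{DOP}.
\end{definition}

A \emph{tree} is a set of finite sequences closed under initial segments. The
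predecessor of $\eta$ is written $\eta^-$.

\begin{definition}\label{decomp}
A \emph{decomposition} of $M$ is a system $(N_\eta,a_\eta:\eta\in\mathcal T)$,
indexed by a tree and obtained as follows.
\begin{enumerate}
\item $N_{\langle\rangle}$ is a lean hull of $\emptyset$ in $M$. Every other
$N_\eta$ is a lean hull of $N_{\eta^-}a_\eta$ in $M$. Let $Q_\eta$ be the
accompanying set of regular types.
\item For each $r\in Q_\eta$, let $J_r$ be an infinite maximal Morley sequence in
$r$ over $N_\eta$, inside $M$.
\item The tuples $a_\nu$ with $\nu^-=\eta$ enumerate $\bigcup_{r\in Q_\eta}J_r$.
\end{enumerate}
\end{definition}

By Theorem~\ref{lean}, every model has a decomposition, and $|N_\eta|\leq\theta$.
By Remark~\ref{bounded}, for $\eta\neq\langle\rangle$ the set $Q_\eta$ represents
the classes of $N_\eta$ which are orthogonal to $N_{\eta^-}$. The tuples in (3)
are independent over $N_\eta$, by Lemma~\ref{orth}(1).

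List the nodes other than the root as $(\eta_i)_{i<\gamma}$, with each node after
its predecessor. A \emph{tower} is a continuous chain $(M_i)_{i\leq\gamma}$ in
which $M_0=N_{\langle\rangle}$ and $M_{i+1}$ is a hull of $M_iN_{\eta_i}$. It need
not lie inside $M$. Every model containing all the $N_\eta$ contains a tower.

\begin{lemma}\label{tower}
In every tower, $N_{\eta_i}\ind_{N_{\eta_i^-}}M_i$. If $\K$ has NDOP, then every
class of $M_\gamma$ meets some $Q_\eta$.
\end{lemma}

\begin{proof}
Let $P_\rho$ be the set of types in $S(N_\rho)$ which are orthogonal to
$N_{\rho^-}$, with no condition at the root. We prove the following by induction
on $i$. Suppose that $\rho$ is the root or is listed before $i$, that
$\tp(d/N_\rho)\in P_\rho$, and that $d$ is independent over $N_\rho$ from
$\{a_{\eta_j}:j<i,\ \eta_j^-=\rho\}$. Then $d\ind_{N_\rho}M_i$.

Limit stages are clear. Assume the statement for $i$, and put $\eta=\eta_i$.
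Then $a_\eta\ind_{N_{\eta^-}}M_i$, so $N_\eta\ind_{N_{\eta^-}}M_i$. By
Lemma~\ref{orth}(3), $P_\eta\perp M_i$. Thus the sets $P_\rho$ met so far are
pairwise orthogonal. Let $\rho$ and $d$ be as in the statement for $i+1$. It
suffices to show that $d$ is free over $M_iN_\eta$. For $\rho=\eta$, this is
Lemma~\ref{orth}(1). Otherwise $d\ind_{N_\rho}M_i$, and also $d\ind_{M_i}a_\eta$.
The latter holds by the induction hypothesis for $da_\eta$ if $\rho=\eta^-$, and
by orthogonality if not. So $dM_i$ is independent over $N_{\eta^-}$ from
$a_\eta$, and hence from $N_\eta$, as required.

Under NDOP, induction on $i$ shows that every class of $M_i$ is a class of some
$N_\eta$. It meets $Q_\eta$ for a shortest such $\eta$.
\end{proof}

The next lemma takes the place of isolation.

\begin{lemma}\label{realize}
Let $X\subseteq M^*\in\K$. Suppose that every class of $M^*$ has a member
$r\in S(M^*)$ such that $r|XF$ is realized in $M^*$ for all finite
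$F\subseteq M^*$. Then every type over $X$ is realized in $M^*$.
\end{lemma}

\begin{proof}
Suppose that $\tp(b/X)$ is omitted. Then $\tp(b/M^*)$ is nonorthogonal to one of
the given types $r$. So there is $d\models r|M^*$ which is not free over $Fb$,
for every large enough finite base $F\subseteq M^*$ of $r$. Choose $d'\in M^*$
realizing $r|XF$, and $b'$ with $b'd'\equiv_{XF}bd$. Then $b'\equiv_{XF}b$ and
$b'\nmid_Fd'$. Repeat with $b'$ and a finite set containing $Fd'$, and so on.
This contradicts Local Character.
\end{proof}

\begin{theorem}\label{dec}
Assume NDOP, and let $(N_\eta,a_\eta:\eta\in\mathcal T)$ be a decomposition of
$M$. Then $M$ is prime and minimal, in $\K$, over
$B=\bigcup_{\eta\in\mathcal T}N_\eta$.
\end{theorem}

\begin{proof}
Consider any tower inside $M$. If $c\in M\setminus M_\gamma$, then
$\tp(c/M_\gamma)$ is nonorthogonal to some $r\in Q_\eta$, by
Lemma~\ref{tower}. By Lemma~\ref{reg}(2), $M$ realizes $r|M_\gamma$, contrary to
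the maximality of $J_r$. So $M_\gamma=M$. This proves minimality.

Let $M^*\supseteq B$ be a model. We embed $M$ into $M^*$ over $B$. We may assume
that $M^*$ is the top of a tower, so that each of its classes meets some
$Q_\eta$.

Split each $J_r$ into infinite sets $J_r^k$, for $k<\omega$. Let $\mathcal T_n$ be
the subtree obtained by using, at every node, only the $J_r^k$ with $k<n$. Let
$B_n$ be the union of its models. Choose a listing in which every $\mathcal T_n$
is an initial segment, and a corresponding tower inside $M$. Let $M^n$ be the
model reached at the end of $\mathcal T_n$. Then $M^0=B_0$ and $M=\bigcup_nM^n$.

Any conjugate $M'$ of $M^n$ over $B_n$ is also reached at the end of
$\mathcal T_n$ by some tower. By Lemma~\ref{tower}, each later node is independent
over its predecessor from $M'$ together with the earlier nodes. Therefore:
\begin{enumerate}
\item $\tp(M^n/B_n)\vdash\tp(M^n/B)$;
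\item for every $\eta$ and every $r\in Q_\eta$, the sequence $J_r^n$ is Morley over
$M'N_\eta$.
\end{enumerate}

We construct increasing embeddings $f_n\colon M^n\to M^*$ which are the identity
on $B_n$. Given $f_n$, its union with the identity on $B_{n+1}$ is elementary by
(1). We extend this map to $M^{n+1}$, one element at a time. At each step the
range $X$ lies in a conjugate of $M^{n+1}$ over $B_{n+1}$. By (2) and Finite
Weight, $X$ satisfies the hypothesis of Lemma~\ref{realize}. So the next element
has an image in $M^*$. The union of the $f_n$ is the required embedding.
\end{proof}

\section{DOP and many models}

For the nonstructure results we need to control dimensions. A \emph{lean chain}
is a continuous chain $(M_i)_{i\leq\gamma}$ in which $M_0$ is a lean hull of
$\emptyset$, and $M_{i+1}$ is a lean hull of $M_ic_i$ for some finite $c_i$. Here
the lean hulls may be taken in any model.

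\begin{lemma}\label{dim}
In a lean chain, every class $z$ of $M_\gamma$ satisfies
\[
\dim(z,M_\gamma)=\aleph_0+|\{i<\gamma:z\not\perp\tp(c_i/M_i)\}|.
\]
\end{lemma}

\begin{proof}
Let $j$ be least such that $z$ is a class of $M_j$. It is not a limit ordinal.
By Theorem~\ref{lean}, there are $r\in z\cap S(M_j)$ and a countable
$X_j\subseteq M_j$ over which $M_j$ does not touch $r$. The lower bound follows
from Lemma~\ref{reg}(2).

For $i\geq j$, let $e_i$ be a maximal Morley sequence in $r$ over $M_i$, inside
$M_{i+1}$. Each member of $e_i$ depends on $c_i$ over $M_i$. So $e_i$ is finite,
and it is empty if $z\perp\tp(c_i/M_i)$. By Lemma~\ref{reg}(2), $M_{i+1}$ does not
touch $r$ over a hull of $M_ie_i$ inside $M_{i+1}$, and hence does not touch it
over $M_ie_i$. By induction, $M_\gamma$ does not touch $r$ over
$X=X_j\cup\bigcup_ie_i$. In particular $M_\gamma$ omits $r|X$. By Finite Weight,
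$\dim(z,M_\gamma)\leq|X|+\aleph_0$.
\end{proof}

We next reduce DOP to a statement about finite tuples.

\begin{lemma}\label{dop}
Assume DOP. There are global types $s,t$ based on a finite set $A$, a pair
$ab\models(s\otimes t)|A$, and a regular type $p$ based on a finite set $G$, with
the following properties.
\begin{enumerate}
\item If $N\supseteq Ab$ is a model and $a\models s|N$, then $p\perp N$, and
$C\ind_Na$ implies $C\ind_NG$.
\item The same holds with $(a,s)$ and $(b,t)$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_1\ind_{N_0}N_2$, and let $p\perp N_1,N_2$ be regular and based on a finite
subset $G$ of a hull of $N_1N_2$. Let $J\subseteq N_1$ be a maximal independent
family over $N_0$ of realizations of regular types. Start with a hull of $N_0J$
inside $N_1$. By Lemma~\ref{reg}, we can exhaust $N_1$ by a continuous chain in
which each step is a hull over one realization of a regular type. By
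Lemma~\ref{reg}(2) and the maximality of $J$, these types are orthogonal to $N_0$.
So $C\ind_{N_0}J$ implies $C\ind_{N_0}N_1$. It follows that $d\ind_{N_2}J$ implies
$d\ind_{N_2}N_1$, and hence $d\ind_{N_2}N_1G$.

Choose a finite $a_1\subseteq J$ such that $J\setminus a_1$ is free over
$N_2a_1G$. If $d\ind_{N_2}a_1$, we can move $d$ over $N_2a_1G$ so that
$J\setminus a_1$ is free over $N_2a_1Gd$, and then $d\ind_{N_2}J$. Thus $a_1$
dominates $G$ over $N_2$. Let $b_1\subseteq N_2$ be a finite base of
$\tp(a_1G/N_2)$. Symmetrically, choose $b_2\subseteq N_2$ dominating $G$ over $N_1$,
and a finite base $a_2\subseteq N_1$ of $\tp(b_2G/N_1)$. Put $a=a_1a_2$ and
$b=b_1b_2$. Let $s,t$ be their types over $N_0$, with base $A\subseteq N_0$. Now
apply Lemma~\ref{transfer}.
\end{proof}

\begin{theorem}\label{dopmany}
If $\K$ has DOP, then $I(\lambda,\K)=2^\lambda$ for all $\lambda>\theta$.
\end{theorem}

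\begin{proof}
Suppose first that $\lambda$ is regular. For each $\delta<\lambda$ of cofinality
$\omega$, fix a cofinal $C_\delta\subseteq\delta$ of order type $\omega$. Given a
stationary set $S$ of such ordinals, build a lean chain with $A\subseteq M_0$ as
follows. First add free realizations $a_\alpha$ of $s$, for $\alpha<\lambda$, and
$b_\delta$ of $t$, for $\delta\in S$. We call these the \emph{vertices}. For
$\delta\in S$ and $\alpha\in C_\delta$, choose $G_{\alpha\delta}$ in the current
model with $a_\alpha b_\delta G_{\alpha\delta}\equiv_AabG$. Let $p_{\alpha\delta}$
be the corresponding conjugate of $p$. Then add $\lambda$ free realizations of
each $p_{\alpha\delta}$. The resulting model $M_S$ has size $\lambda$.

The types $p_{\alpha\delta}$ are pairwise orthogonal. For instance, let
$\alpha\neq\alpha'$. Take a model $N\supseteq Ab_\delta b_{\delta'}$ over which
$a_\alpha a_{\alpha'}$ is free. By Lemma~\ref{dop}, $a_\alpha$ is free over a hull
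of $NG_{\alpha'\delta'}$, and so $p_{\alpha\delta}$ is orthogonal to this hull. The
$p_{\alpha\delta}$ are also orthogonal to $s$ and $t$. By Lemma~\ref{dim}, they
have dimension $\lambda$, and every other class of uncountable dimension is
nonorthogonal to $s$ or $t$.

We show that $M_S\not\cong M_{S'}$ if $S\setminus S'$ is stationary. Otherwise,
after applying an automorphism, both constructions give the same model $M$. We
mark the second construction with primes. Let $(H_\beta)_{\beta<\lambda}$ be a
continuous chain of elementary submodels of size less than $\lambda$, with
$\theta\cup\beta\subseteq H_\beta$ and with both constructions in $H_0$. Put
$M^\beta=M\cap H_\beta$; this is a model. In either construction, the family of
vertices outside $H_\beta$ is free over $M^\beta$, by Finite Weight and
elementarity. Choose $\delta\in S\setminus S'$ which is a limit of ordinals
$\beta$ with $H_\beta\cap\lambda=\beta$.

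Divide the primed vertices outside $H_\delta$ into a finite set $U$ and a family
$V$ which is free over $M^\delta Ub_\delta$. Choose $\beta<\delta$ with
$H_\beta\cap\lambda=\beta$ and $Ub_\delta\ind_{M^\beta}M^\delta$. Let $N$ be a hull
of $M^\beta Ub_\delta$. Then $VM^\delta\ind_{M^\beta}N$.

Let $\alpha\in C_\delta\setminus\beta$. By Lemma~\ref{dop},
$p_{\alpha\delta}\perp M^\delta$. Hence $p_{\alpha\delta}$ is nonorthogonal to some
$p'_{\alpha'\delta'}$, and $\delta'>\delta$. Suppose that one of
$a'_{\alpha'},b'_{\delta'}$ lies in $V$. Call it $v$, and call the other $w$.

If $w\notin U$, use Lemma~\ref{dop}(2) over $M^\delta$. It gives
$V\ind_{M^\delta}G_{\alpha\delta}$, so $v$ is free over $M^\delta wG_{\alpha\delta}$.
If $w\in U$, use Lemma~\ref{dop}(1) over $N$. Since $a_\alpha v$ is free over $N$,
we find that $v$ is free over $NG_{\alpha\delta}$. In both cases $v$ is free over
a model containing $A'wG_{\alpha\delta}$. Then
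$p'_{\alpha'\delta'}\perp p_{\alpha\delta}$ by Lemma~\ref{dop}, a contradiction.

So $b'_{\delta'}\in U$, and either $a'_{\alpha'}\in U$ or
$\alpha'\in C_{\delta'}\cap\delta$. This leaves finitely many pairs
$(\alpha',\delta')$ for the infinitely many classes of the $p_{\alpha\delta}$, which
is impossible. There are $2^\lambda$ stationary sets of ordinals of cofinality
$\omega$ with pairwise stationary differences, so the regular case is proved.

For singular $\lambda$, take regular cardinals $\lambda_i>\theta$ increasing to
$\lambda$, and stationary sets $S_i\subseteq\lambda_i$. Carry out all the
constructions in one lean chain, with disjoint sets of vertices, adding
$\lambda_i$ realizations of each type $p_{\alpha\delta}$ of the $i$-th
construction. By Lemma~\ref{dim}, an isomorphism can match such a type only with
one having the same index $i$. The argument above, at $\lambda_i$, recovers $S_i$
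modulo nonstationary sets. This gives $\prod_i2^{\lambda_i}=2^\lambda$ models.
\end{proof}

\section{Depth and the main gap}

\begin{definition}
Let $r,r'$ be regular. We say that $r'$ is \emph{above} $r$ if there are a model
$N$ with $r\in S(N)$, a tuple $a\models r|N$, and a finite $G$ dominated by $a$
over $N$, such that $r'$ is based on $G$ and $r'\perp N$.

$\K$ is \emph{deep} if there is a sequence $(r_n)_{n<\omega}$ with each $r_{n+1}$
above $r_n$. Otherwise we define
\[
\Dep(r)=\sup\{\Dep(r')+1:r'\text{ is above }r\},\qquad
\Dep(\K)=\sup_r(\Dep(r)+1).
\]
\end{definition}

By Lemma~\ref{stat}, a global type is determined by its restriction to a finite
base. So there are at most $|T|+|D|$ global types up to conjugacy. Conjugate
types have the same depth, and the depths form an initial segment of the
ordinals. Hence $\Dep(\K)<(|T|+|D|)^+$ if $\K$ is not deep.

\begin{theorem}\label{deepmany}
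If $\K$ is deep, then $I(\lambda,\K)=2^\lambda$ for all $\lambda>\theta$.
\end{theorem}

\begin{proof}
Let $(r_n)$ witness that $\K$ is deep. Let $u_n$ be the type $\tp(aG/N)$ of a
witness that $r_{n+1}$ is above $r_n$. For an unbounded
$Z\subseteq\lambda\setminus\{0\}$, form the following well-founded tree. The root
has $\lambda$ successors of each rank in $Z$. Any other node has $\lambda$
successors of each rank smaller than its own. Only the root has rank $\lambda$.

Build a lean chain along a listing of the tree, with each node after its
predecessor. Let $N_{\langle\rangle}=M_0$, and let $r_{\langle\rangle}\in S(M_0)$ be
a conjugate of $r_0$. If $\eta^-$ has length $n$, choose a conjugate of $u_n$ in
$S(N_{\eta^-})$ which extends $r_{\eta^-}$. Add a realization $a_\eta G_\eta$ of it,
free over the current model $M_i$. Let $N_\eta\subseteq M_{i+1}$ be a hull of
$N_{\eta^-}a_\eta G_\eta$ of size at most $\theta$, and let $r_\eta$ be the copy of
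$r_{n+1}$ based on $G_\eta$. Call the resulting model $M_Z$.

By Lemma~\ref{transfer}, $r_\eta\perp M_i$, and $a_\eta$ dominates $G_\eta$ over
$N_{\eta^-}$ and over $M_i$. So the $r_\eta$ are pairwise orthogonal. By
Lemma~\ref{dim}, the classes of uncountable dimension in $M_Z$ are exactly those
of the $r_\eta$ with $\rk(\eta)>0$. Also, if $\rho$ extends $\eta$, then $a_\eta$
dominates $N_\rho$ over $N_{\eta^-}$, since the later steps along the branch are
orthogonal to $N_{\eta^-}$.

Suppose $M_Z\cong M_{Z'}$. As before, regard both constructions as giving one
model $M$, and mark the second with primes. Write $\eta\sim\nu$ if
$r_\eta\not\perp r'_\nu$. This is a bijection between the nodes of positive rank in
the two trees. Let $\eta\sim\nu$. Take $H\supseteq\theta$ of size $\theta$,
containing $\eta$, $\nu$ and both constructions, and put $N=M\cap H$. If a node is
outside $H$ and its predecessor is in $H$, then its tuple $a$ is free over $N$, by
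Finite Weight. Distinct such tuples from one tree are independent over $N$.

Let $\xi\notin H$ be a successor of $\eta$ of positive rank, and let $\xi\sim\rho$.
Then $r_\xi\perp N$, so $\rho\notin H$. Let $\rho_0$ be the shortest initial segment
of $\rho$ outside $H$. We claim that
\begin{equation}\tag{$*$}
\text{$a_\xi$ and $a'_{\rho_0}$ are dependent over $N$, and hence $\rho_0^-=\nu$.}
\end{equation}
Otherwise domination gives $N_\xi\ind_NN'_\rho$, and then $r_\xi\perp r'_\rho$ by
Lemma~\ref{orth}(3).

Every rank of a successor of $\eta$ occurs outside $H$. So $(*)$ and induction on
$\rk(\eta)$ give $\rk(\eta)\leq\rk(\nu)$. By symmetry, $\sim$ preserves rank.

Now apply $(*)$ in the opposite direction, to $\rho_0$. We get $\zeta\sim\rho_0$ and
a successor $\zeta_0\notin H$ of $\eta$, which is an initial segment of $\zeta$, such
that $a_{\zeta_0}$ depends on $a'_{\rho_0}$ over $N$. By transitivity in the
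pregeometry over $N$, $a_{\zeta_0}$ depends on $a_\xi$. So $\zeta_0=\xi$, and
\[
\rk(\rho_0)=\rk(\zeta)\leq\rk(\xi)=\rk(\rho).
\]
Thus $\rho=\rho_0$ is a successor of $\nu$ with the same rank as $\xi$. The two roots
correspond under $\sim$, so $Z\subseteq Z'$. By symmetry, $Z=Z'$.
\end{proof}

\begin{theorem}\label{shallow}
If $\K$ has NDOP and is not deep, then for all $\alpha$,
\[
I(\aleph_\alpha,\K)\leq\beth_{\Dep(\K)+1}(|\alpha|+\theta).
\]
\end{theorem}

\begin{proof}
Suppose that two decompositions are matched by an isomorphism of trees and a
coherent system of isomorphisms of the nodes. By Lemma~\ref{tower}, the union of
these isomorphisms is elementary. By Theorem~\ref{dec}, it extends to an embedding
of the first model into the second, and this embedding is onto. So it suffices to
count decompositions.

Every member of $Q_\eta$ is above $\tp(a_\eta/N_{\eta^-})$. Consider subtrees with
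$\Dep(\tp(a_\eta/N_{\eta^-}))\leq\beta$ at their first node $\eta$. Let
$\chi_\beta$ be the supremum, over choices of $N_{\eta^-}$, of the number of their
isomorphism types over $N_{\eta^-}$. There are at most $2^\theta$ choices for
$N_\eta$. Each type of subtree above it occurs with one of at most
$|\alpha|+\aleph_0$ multiplicities. Hence, by induction,
\[
\chi_\beta\leq2^\theta\cdot(|\alpha|+\aleph_0)^{\sum_{\gamma<\beta}\chi_\gamma}
\leq\beth_{\beta+1}(|\alpha|+\theta).
\]
The same count applies at the root, with $\beta=\Dep(\K)$.
\end{proof}

\begin{theorem}[Main Gap]\label{maingap}
Let $\K$ be the class of $\aleph_\epsilon$-saturated models of a superstable good
diagram $D$. Exactly one of the following holds.
\begin{enumerate}
\item $\K$ has DOP or is deep, and $I(\lambda,\K)=2^\lambda$ for every
$\lambda>\theta$.
\item $\K$ has NDOP and has depth $\delta<(|T|+|D|)^+$. Every model is prime and
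minimal over a well-founded independent tree of models of size at most $\theta$,
and $I(\aleph_\alpha,\K)\leq\beth_{\delta+1}(|\alpha|+\theta)$ for every $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorems~\ref{dec}, \ref{dopmany}, \ref{deepmany} and \ref{shallow}.
\end{proof}

\begin{corollary}\label{all}
Let $\K$ be the class of $\aleph_\epsilon$-saturated models of any good diagram $D$.
Either $I(\lambda,\K)=2^\lambda$ for all large enough regular $\lambda$, or $D$ is
superstable and case \textup{(2)} of Theorem~\ref{maingap} holds.
\end{corollary}

\begin{proof}
Call an elementary submodel of $\Mon$ \emph{locally $\kappa$-saturated} if each of
its finite subsets lies in a $(D,\kappa)$-homogeneous submodel of it. If $D$ is
stable but not superstable, then in every large regular $\lambda$ there are
$2^\lambda$ locally $\lambda(D)$-saturated models, and these are
$\aleph_\epsilon$-saturated \cite[Theorem 4.3 and Lemma 0.2]{HS2}. If $D$ is
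unstable and $\kappa>|T|$ is regular, then in every regular $\lambda>2^{<\kappa}$
there are $2^\lambda$ locally $\kappa$-saturated models \cite[Theorem 3.3]{HS2}.
These are $\aleph_\epsilon$-saturated once $\kappa$ exceeds the number of Lascar
types over any finite set. In the remaining case, apply Theorem~\ref{maingap}.
\end{proof}

\begin{remark}
Suppose that $D$ is totally transcendental. Then $\theta=|T|+|D|$, and every type
over a $(D,\aleph_0)$-homogeneous model extends to a global type based on a finite
subset of that model \cite{Le}. Two realizations of a global type over a base have
the same Lascar type over that base. So every $(D,\aleph_0)$-homogeneous model is
$\aleph_\epsilon$-saturated. The bound in Theorem~\ref{maingap} is then smaller than
$\beth_{(|T|+|D|)^+}(\aleph_0+|\alpha|)$, and we obtain the Main Gap theorem of
\cite{GL} for $(D,\aleph_0)$-homogeneous models.
\end{remark}

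\end{document}
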